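# Gluing monopole Floer homology along tori without matching conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved a gluing theorem for the monopole Floer homology of 3-manifolds with toroidal boundary, assuming that the perturbing 2-form is small on the boundary and that the geometric data on the two sides match. For many gluing maps no matching data exist. We remove both hypotheses and keep naturality, associativity and the spin<sup>c</sup> grading. We deduce that the Floer homology is independent of the boundary data, and depends on the 2-form only through the kernel of its period homomorphism. We also prove the conjugation symmetry and the adjunction inequality that Wang left open.

## 1. Introduction

Let $\Lambda$ be the Novikov field over $\mathbb F_2$, with variable $q$. Let $Y$ be a compact oriented 3-manifold whose boundary is a union of tori. A *decoration* $\mathbb Y$ of $Y$ consists of a metric and a closed real 2-form $\omega$. Near $\partial Y$ they must equal $ds^2+g$ and $\mu+ds\wedge\lambda$, with $g$ flat and $\mu,\lambda$ harmonic. Two conditions are imposed.

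* **(D1)** The forms $\mu$ and $\lambda$ are nonzero on every boundary torus.
* **(D2)** The class $\phi=[*_g\lambda]\in H^1(\partial Y;\mathbb R)$ extends over $Y$.

Using the Seiberg–Witten equations perturbed by $i\omega$, Wang [W2] defines a finite-dimensional $\Lambda$-vector space
$$HM(\mathbb Y)=\bigoplus_{\mathfrak s\in\mathcal S(Y)}HM(\mathbb Y,\mathfrak s).$$
Here $\mathcal S(Y)$ is the set of spin<sup>c</sup> structures that are identified near $\partial Y$ with the translation-invariant one. It is a torsor over $H^2(Y,\partial Y)=H_1(Y)$. On closed components, $HM$ means the Kronheimer–Mrowka group with the non-exact perturbation $i\omega$. Disjoint unions correspond to tensor products.

### Previous results

The best gluing theorem I know for these groups is Wang's [W3, Theorems 2.7, 3.6, 3.7]. It gives a natural, associative, graded isomorphism
$$\alpha:HM(\mathbb Y_1)\otimes HM(\mathbb Y_2)\to HM(\mathbb Y_1\cup\mathbb Y_2)$$
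under two hypotheses.

* **Matching.** The data $(g,\lambda,\mu)$ agree across the gluing tori, and the union inherits its decoration from the pieces.
* **Smallness.** $|\int_T\mu|<2\pi$ for every boundary torus $T$ of each piece.

Matching is a topological restriction, since it forces $H^1(Y_1\cup Y_2;\mathbb R)\to H^1(T;\mathbb R)$ to be nonzero for each gluing torus. For instance, if two Whitehead link exteriors are glued along one torus, matching data exist only when longitude is glued to longitude.

Assuming smallness, Wang shows that $HM(\mathbb Y)$ depends at most on $Y$, $[\omega]$ and $\phi$ [W3, Theorem 5.2]. He leaves open how it depends on these classes [W2, §1.5]. He also leaves open the symmetry of its support and the adjunction inequality [W3, Remark 1.3]. For this reason his Thurston norm and fibering theorems involve both $\kappa$ and $-\kappa$.

For closed manifolds, there are theorems saying that twisted Floer homology is unchanged by cutting and regluing along non-separating tori. These are due to Kronheimer–Mrowka [KM2, Theorem 3.2] and, in Heegaard Floer theory, to Ai–Ni [AN, Corollary 2.3] and Bagherifard [B]. They do not express the homology in terms of invariants of the pieces.

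### New results

**Theorem A.** *Suppose every component of $Y$ has nonempty boundary. Let $Y'$ be obtained by gluing some pairs of boundary tori of $Y$, possibly none, by arbitrary orientation-reversing diffeomorphisms. Let $p:Y\to Y'$ be the quotient map. Let $\mathbb Y$ and $\mathbb Y'$ be any decorations with $p^*[\omega']=[\omega]$. Then*
$$HM(\mathbb Y',\mathfrak s')\;\cong\bigoplus_{p_*\mathfrak s=\mathfrak s'}HM(\mathbb Y,\mathfrak s)$$
*for every $\mathfrak s'\in\mathcal S(Y')$ whose first Chern class vanishes on those gluing tori that lie in closed components of $Y'$.*

*The isomorphisms can be chosen to be natural under cobordisms, associative, and equal to $\alpha$ when Wang's theorem applies. The precise form of this statement is Theorem 4.2.*

There is no smallness hypothesis. The data $(g,\lambda)$ on two glued tori may be unrelated, and so may the data of $\mathbb Y$ and $\mathbb Y'$ on an unglued torus. If $Y'$ has no closed components, there is no condition on $\mathfrak s'$.

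Now let $Y$ be connected with nonempty boundary, and let $w\in H^2(Y;\mathbb R)$ be nonzero on every boundary torus. Gluing no tori in Theorem A shows that all decorations with $[\omega]=w$ give isomorphic groups. We write $HM(Y,w,\mathfrak s)$ for them, and $\ker w$ for the kernel of $w:H_2(Y;\mathbb Z)\to\mathbb R$.

**Theorem B.** *Let $w$ and $w'$ be two such classes.*

1. *If $\ker w=\ker w'$, then $HM(Y,w,\mathfrak s)\cong HM(Y,w',\mathfrak s)$ for all $\mathfrak s$.*
2. *If $\ker w\subset\ker w'$, then $\dim HM(Y,w)\le\dim HM(Y,w')$.*
3. *$HM(Y,w,\mathfrak s)\cong HM(Y,w,\bar{\mathfrak s})$ for all $\mathfrak s$.*

**Corollary C.** *Let $x$ be the Thurston norm and let $\kappa\in H_2(Y,\partial Y;\mathbb Z)$.*

1. *If $HM(Y,w,\mathfrak s)\neq0$, then $|\langle c_1(\mathfrak s),\kappa\rangle|\le x(\kappa)$.*
2. *If $Y$ is irreducible and $\kappa\ne0$, then $\bigoplus_{\langle c_1(\mathfrak s),\kappa\rangle=x(\kappa)}HM(Y,w,\mathfrak s)$ is nonzero. It has dimension one if and only if $\kappa$ is a fibered class.*

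If $Y$ has at least two boundary tori, put $\mathcal H(Y)=HM(Y,w)$ for any $w$ with $\ker w=0$. By Theorem B, this is an invariant of the oriented manifold alone.

**Corollary D.**

1. *Glue connected manifolds $Y_1,Y_2$ along a nonempty union of tori by any orientation-reversing diffeomorphism, leaving at least one boundary torus of each unglued. Then $\mathcal H(Y_1\cup Y_2)\cong\mathcal H(Y_1)\otimes\mathcal H(Y_2)$.*
2. *If $Y$ is the exterior of a link with $n\ge2$ components in a closed 3-manifold, then the monopole link Floer homology of the link has dimension at least $2^n\dim\mathcal H(Y)$.*

Section 7 shows that the remaining hypotheses are needed. In particular, no formula like Theorem A holds for tori on which $[\omega]$ vanishes.

### Method

When the boundary data of $\mathbb Y$ and $\mathbb Y'$ are unrelated, there is no cobordism between them that induces a map. We therefore perform the desired change on $Y$ and the opposite change on an auxiliary manifold at the same time. The combined change is realized by an excision cobordism.

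The key observation is that the map of this cobordism has vanishing $2\times2$ minors, so it is a tensor product (§4). One factor is the isomorphism we want. To control its grading we use graph manifolds with prescribed peripheral homology (§5).

The excision cobordisms and the neck-cutting argument are Floer's [BD], as adapted in [KM2, W3]. The use of doubles follows [W3]. No new analysis is needed.

## 2. Facts used

Homology has integer coefficients unless otherwise indicated. Write $\mathbb T=\mathbb R^2/\mathbb Z^2$, and $\mu_m=m\,dx\wedge dy$ for $m>0$. The following facts do not require smallness.

**(F1) Functoriality** [W2, §§1.3–1.4; W3, §§2.2, 2.4, 3.2]. A *strict cobordism* between decorated manifolds with the same boundary data is a 4-manifold with corners whose side boundary is a product. It carries a closed 2-form that extends the given forms and is the pullback of $\mu+ds\wedge\lambda$ near the side. Condition (D2) is imposed only on the 3-manifolds: $\phi$ need not extend over the cobordism.

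Strict cobordisms induce maps on $HM$ that respect composition and disjoint union. The groups and maps are invariant under compactly supported changes of metric, and under adding $da$ to the 2-form with $a$ compactly supported.

As in [W3, §3.6], the 3-manifolds may have closed components. On these we use only spin<sup>c</sup> structures for which some torus $T$ has $c_1[T]=0\ne\omega[T]$, so there are no reducibles.

**(F2) Duality** [W3, Lemma 7.4(1)]. Reversing the orientation while keeping the metric and the 2-form transposes the Floer complex. In particular it preserves dimensions.

**(F3) The cylinder** [W3, §3.5]. The Floer homology of $\mathbb R\times\mathbb T$ with the form $\mu_m+ds\wedge\lambda$ is canonically $\Lambda$. It is supported in the standard relative spin<sup>c</sup> structure.

**(F4) The 3-torus** [Ta, Lemma 3.1; W3, proof of Lemma 3.8, Lemma 3.9; KM1, §38.2]. The Floer homology of $(S^1\times\mathbb T,\mu_m)$ in the structure with $c_1=0$ is canonically $\Lambda$. The relative invariant of $(D^2\times\mathbb T,\mu_m)$ is
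$$\eta_m=(q^{2\pi m}-q^{-2\pi m})^{-1}\ne0 .$$

**(F5) Closed manifolds.** Let $Z$ be closed and connected with $b_1(Z)\ge2$. Suppose $c_1(\mathfrak s)[T]=0\neq w[T]$ for some torus $T$, so that the perturbation is not monotone. Then $HM(Z,w,\mathfrak s)$ is isomorphic to the "to" version of monopole Floer homology for an exact perturbation, with coefficients in the local system with fiber $\Lambda$ and monodromy
$$z\mapsto q^{\langle2\pi^2c_1(\mathfrak s)+2\pi w,\,z\rangle},\qquad z\in H^1(Z)=H_2(Z).$$
This is [W3, Proposition 6.2] for non-torsion $\mathfrak s$ and [KM1, Theorem 31.1.3] for torsion $\mathfrak s$.

The latter groups satisfy the adjunction inequality [KM1, Corollary 40.1.2]. For $Z=\Sigma_2\times S^1$, with $\Sigma_2$ of genus two, their sum over the structures with $c_1[\Sigma_2]=2$ has dimension one [KM2, Lemma 2.2].

**(F6) Euler characteristic** [MT; Tu; W2, §1.3; W3, Theorem 3.4]. The graded Euler characteristic of $HM(\mathbb Y)$ is the Milnor–Turaev torsion of $Y$. Up to sign it is invariant under conjugation.

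We record two consequences.

**Lemma 2.1 (neck cutting).** *Let a strict cobordism $X$ contain $[-1,1]\times S^1\times\mathbb T$ with the form $\mu_m$. Let $X^\dagger$ be obtained by replacing this neck with two copies of $(D^2\times\mathbb T,\mu_m)$. Assume neither cobordism has closed components, and count only spin<sup>c</sup> structures with $c_1=0$ on these copies of $\mathbb T$. Then $HM(X^\dagger)=\eta_m^2\,HM(X)$.*

*Proof.* Consider spin<sup>c</sup> structures on $T^3=S^1\times\mathbb T$ with $c_1[\mathbb T]=0$. By (F5) and the adjunction inequality, only the one with $c_1=0$ has nonzero Floer homology. By (F4), that homology is $\Lambda$.

Regard the complement of the neck as a cobordism with two extra outgoing components, $T^3$ and $-T^3$. We obtain $X$ by composing it with a cylinder, which induces the duality pairing $\Lambda\otimes\Lambda\to\Lambda$. We obtain $X^\dagger$ by composing it with two copies of $D^2\times\mathbb T$, which induce $\eta_m^2$ times that pairing. ∎

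This is the argument of [W3, Theorem 3.6]. Smallness is used there to exclude structures on the neck with $c_1[\mathbb T]\ne0$. These will never occur below.

**Lemma 2.2.** *Suppose $(Z,w,\mathfrak s)$ and $(Z,w',\mathfrak s)$ are as in (F5). If $\ker w\subset\ker w'$, then $\dim HM(Z,w,\mathfrak s)\le\dim HM(Z,w',\mathfrak s)$. Also $\dim HM(Z,w,\mathfrak s)=\dim HM(Z,w,\bar{\mathfrak s})$.*

*Proof.* The $c_1$ term in the monodromy is proportional to the index of the loop $z$. After rescaling the generators, it therefore multiplies the whole differential by a constant, and we may omit it (compare [W3, Remark 6.5]).

The complex is then obtained from a fixed free complex over $\mathbb F_2[H_2(Z)]$ by the specialization $z\mapsto q^{2\pi w(z)}$. If $\mathfrak s$ is non-torsion, this complex can be taken finitely generated. Otherwise it is $\mathbb Z$-graded and finitely generated in each degree.

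The specialization factors through an embedding of $\mathbb F_2[H_2(Z)/\ker w]$ in $\Lambda$. So every minor of the differential that vanishes for $w$ also vanishes for $w'$. This proves the inequality.

Charge conjugation identifies the equations for $(w,\bar{\mathfrak s})$ with those for $(-w,\mathfrak s)$. Since $\ker(-w)=\ker w$, the second claim follows. ∎

## 3. Rewiring

### Cores and wirings

A *core* is a compact oriented 3-manifold $M$ without closed components, with a closed 2-form and an identification of each boundary component with $\mathbb T$. The form must equal some $\mu_m$ on a collar of each boundary component. We call $m$ the *weight* of that torus. Its *sign* records whether $dx\wedge dy$ gives the boundary orientation. The empty core is allowed.

Fix a smooth odd function $h$ that vanishes near $0$ and has $h(s)=s$ for $|s|\ge1$. Let $g$ be a translation-invariant metric on $\mathbb T$ and $\lambda\neq0$ a translation-invariant 1-form. The *ray* of *type* $(\pm,m,g,\lambda)$ is
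$$\{\pm s\ge0\}\subset\big(\mathbb R\times\mathbb T,\ ds^2+g,\ \mu_m+d(h(s)\lambda)\big).$$
Its *class* is $[*_g\lambda]\in H^1(\mathbb T;\mathbb R)$. Two rays are *opposite* if their types differ only in the sign.

A *wiring* $A$ of $M$ consists of a finite set of rays and a perfect matching of the boundary tori of $M\sqcup\{\text{rays}\}$. Matched tori must have equal weights and opposite signs, and two rays may be matched only if they are opposite. Joining each matched pair by a *wire* $([0,1]\times\mathbb T,\mu_m)$ produces a manifold $M_A$ with cylindrical ends. We always require that the classes of the rays extend to a class in $H^1(M_A;\mathbb R)$. Thus $M_A$ is the completion of a decorated manifold.

Two rays joined to each other form a *line*. By (F1) and (F3), a line has Floer homology $\Lambda$.

Define $H(M_A)\subset HM(M_A)$ to be the sum over the spin<sup>c</sup> structures whose $c_1$ vanishes on the torus of every wire. Each $\mathfrak s\in\mathcal S(M)$ has a standard extension $\mathfrak s_A$ over $M_A$, which is one of these.

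A wiring is *open* if every wire joins $M$ to a ray. Then $H(M_A)=HM(M_A)$, and the rays define a class $\phi_A\in H^1(\partial M;\mathbb R)$. Every core has open wirings with $\phi_A$ rational. Indeed, the image of $H^1(M;\mathbb Q)$ in $H^1(\partial M;\mathbb Q)$ is Lagrangian, so it projects nontrivially to each torus, and a generic element is nonzero on every torus.

**Lemma 3.1 (normal form).** *In the setting of Theorem A there are a core $M\cong Y$, an open wiring $A$, and a wiring $B$ without lines, with the following property. The decorated manifolds $\mathbb Y$ and $\mathbb Y'$ are identified with $M_A$ and $M_B$ by diffeomorphisms and the changes allowed in (F1), and $p_*$ becomes $\mathfrak s_A\mapsto\mathfrak s_B$.*

*Proof.* Choose coordinates on each gluing torus of $Y'$, and affine coordinates on each end, so that $\omega'$ has positive integral. After adding a compactly supported exact form, $\omega'$ equals some $\mu_m$ near each gluing torus. We may likewise arrange that it equals $\mu_m$ on a segment of each end, beyond which the end is a ray. This presents $\mathbb Y'$ as $M_B$.

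After an isotopy, the boundary data of $\mathbb Y$ are translation invariant in the chosen coordinates. They determine an open wiring $A$. The 2-forms of $\mathbb Y$ and $M_A$ are cohomologous and agree at infinity. Modulo the changes in (F1), their difference is therefore a sum of terms $\beta'(s)\,ds\wedge\nu$, one on each end. Here $\nu$ is a constant 1-form and $\beta$ is a cutoff function equal to $1$ at infinity.

Since $m\neq0$, we can write $\nu=\mu_m(v,\cdot)$. Pulling back by the shear $(s,z)\mapsto(s,z+\beta(s)v)$ changes the form by exactly this term. The shear is an isometry at infinity. It is isotopic to the identity through shears, so it fixes every relative spin<sup>c</sup> structure. ∎

### Moves

A *move* is a triple $\mathbf m=(M,A,B)$, where $A$ and $B$ are wirings of $M$. Its inverse is $\mathbf m^{-1}=(M,B,A)$. Its *defect* is
$$\delta(\mathbf m)=(\text{rays of }B)-(\text{rays of }A),$$
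an element of the free abelian group on the set of types. The move is *balanced* if $\delta(\mathbf m)=0$.

A system of isomorphisms $u(M,A,B):H(M_A)\to H(M_B)$ is *coherent* if it has the following four properties.

* **(C1)** $u(M,B,C)\circ u(M,A,B)=u(M,A,C)$.
* **(C2)** $u(\mathbf m\sqcup\mathbf n)=u(\mathbf m)\otimes u(\mathbf n)$.
* **(C3)** Let $W:M\to M'$ be a cobordism of cores without closed components, which is a product near the side boundary and carries the forms $\mu_m$ there. Suppose $A$ and $B$ are wirings of both cores. Let $W_A,W_B$ be the extensions of $W$ by products. Then $u(M',A,B)\circ HM(W_A)=HM(W_B)\circ u(M,A,B)$.
* **(C4)** Suppose a larger core is formed by absorbing into $M$ some wires common to $A$ and $B$. Then the isomorphism for the larger core restricts to $u(M,A,B)$.

Property (C3) is naturality. Properties (C1), (C2) and (C4) say that gluing in stages, in any order, gives the same map. This is associativity.

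Let $(M,A,B)$ be balanced. Identify the rays of $A$ and $B$ by a type-preserving bijection $\sigma$, and put $U=M\sqcup\{\text{rays}\}$. Regard $A$ and $B$ as oriented 1-manifolds, with one interval for each wire. Both have boundary $\pi_0(\partial U)$. Then
$$-A\ \cup\ \big([0,1]\times\pi_0(\partial U)\big)\ \cup\ B$$
is a union of oriented polygons, each of a single weight. Choose compact oriented surfaces $S_m$, without closed components, bounded by the polygons of weight $m$. The *rewiring cobordism* is
$$X=([0,1]\times U)\ \cup\ \bigsqcup_m(S_m\times\mathbb T,\mu_m).$$

It is a strict cobordism from $M_A$ to $M_B$. Every component of $S_m$ meets $A$. So a spin<sup>c</sup> structure on $X$ with $c_1=0$ on the wire tori of $A$ has $c_1=0$ on every fiber $\mathbb T$. Hence $X$ maps $H(M_A)$ to $H(M_B)$.

**Proposition 3.2.** *Let $n_m$ be the number of wires of $A$ of weight $m$. The map*
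$$r(M,A,B)=\prod_m\eta_m^{\,n_m-\chi(S_m)}\cdot HM(X):H(M_A)\to H(M_B)$$
*is independent of the surfaces $S_m$ and of $\sigma$. These maps form a coherent system on balanced moves.*

*Proof.* First fix $\sigma$. We can reduce each $S_m$ to a union of disks by surgery on circles, without creating closed components. Each surgery raises $\chi(S_m)$ by $2$, and by Lemma 2.1 it multiplies $HM(X)$ by $\eta_m^2$. The union of disks is determined by its boundary. So the map depends only on $\sigma$; call it $r^\sigma$.

A composite of rewiring cobordisms is a rewiring cobordism, and the exponents $n_m-\chi(S_m)$ add. When $A=B$ and $\sigma$ is the identity, we may use the product cobordism. Thus the maps $r^\sigma$ compose as the bijections do, and they are isomorphisms.

To remove the dependence on $\sigma$, it suffices to show that a transposition of two rays of the same type acts trivially on $H(M_A)$. Add two lines to $A$, each containing a ray of that type. This tensors $H(M_A)$ with a one-dimensional space. The transposition of the two new rays acts only on that factor, so it acts by a scalar of square one. In characteristic two this scalar is $1$. All transpositions of rays of this type are conjugate, so all of them act trivially.

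This also proves (C1). For (C2), use a disjoint union of rewiring cobordisms. For (C3), both sides are given by the same cobordism and the same normalizing factor. For (C4), use rectangles over the common wires. ∎

**Lemma 3.3.** *The dimension of $H(M_A)$ is independent of $A$.*

*Proof.* Let $\bar M$ be $M$ with the opposite orientation, the same 2-form, and boundary coordinates composed with $z\mapsto-z$. The map $(s,z)\mapsto(-s,-z)$ reverses the orientation of $\mathbb R\times\mathbb T$. It preserves the metric and the form $\mu_m+d(h\lambda)$, and it exchanges opposite rays. Hence the orientation reversal of $M_A$ is $\bar M_{\bar A}$, where the rays of $\bar A$ are opposite to those of $A$.

Let $E$ be the wiring of $M\sqcup\bar M$ that has no rays and joins each boundary torus to its copy. There is a balanced move from $A\sqcup\bar A$ to the union of $E$ and some lines. By (F2) and Proposition 3.2,
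$$(\dim H(M_A))^2=\dim H\big((M\sqcup\bar M)_E\big).$$
The right side does not involve $A$. ∎

## 4. The factorization

Call a move $(M,A,B)$ *nonzero* if $H(M_A)\neq0$. By Lemma 3.3, its inverse is then nonzero too.

**Lemma 4.1.** *Let $\mathbf m,\mathbf n$ be nonzero moves with $\delta(\mathbf m)+\delta(\mathbf n)=0$. Then*
$$r(\mathbf m\sqcup\mathbf n)=\theta\otimes\zeta$$
*for isomorphisms $\theta$ and $\zeta$. The set $\Theta(\mathbf m)=\Lambda^\times\theta$ depends only on $\mathbf m$. Moreover:*

1. *$\Theta(\mathbf m\sqcup\mathbf m')=\Theta(\mathbf m)\otimes\Theta(\mathbf m')$;*
2. *$r(\mathbf m\sqcup\mathbf m^{-1})=\theta\otimes\theta^{-1}$ for every $\theta\in\Theta(\mathbf m)$.*

*Proof.* Write $\mathbf m=(M,A,B)$ and $\mathbf n=(N,C,D)$. Regard $\rho=r(\mathbf m\sqcup\mathbf n)$ as an element of
$$\operatorname{Hom}(H(M_A),H(M_B))\otimes\operatorname{Hom}(H(N_C),H(N_D)).$$
In bases of these two spaces it is a matrix $(\rho_{ia})$. Let $\mathbf n'$ be another nonzero move with defect $-\delta(\mathbf m)$, and let $(\rho'_{jb})$ be the matrix of $r(\mathbf m\sqcup\mathbf n')$.

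The move $\mathbf m\sqcup\mathbf m\sqcup\mathbf n\sqcup\mathbf n'$ splits into two balanced moves in two ways, since either copy of $\mathbf m$ can be paired with $\mathbf n$. Applying (C2) to both splittings gives
$$\rho_{ia}\,\rho'_{jb}=\rho_{ja}\,\rho'_{ib}\qquad\text{for all }i,j,a,b. \tag{4.1}$$

For $\mathbf n'=\mathbf n$, this says that all $2\times2$ minors of $\rho$ vanish. So $\rho=\theta\otimes\zeta$. Since $\rho$ is an isomorphism of nonzero spaces, both factors are isomorphisms. For general $\mathbf n'$, equation (4.1) says that the first factors of $\rho$ and $\rho'$ are proportional.

Statement (1) follows from (C2). For (2), write $r(\mathbf m\sqcup\mathbf m^{-1})=\theta\otimes\zeta$. Its inverse is $r(\mathbf m^{-1}\sqcup\mathbf m)=\zeta\otimes\theta$. Thus $\zeta\theta\otimes\theta\zeta=1$. It follows that $\zeta\theta$ is a scalar $c$ with $c^2=1$, so $c=1$. ∎

Call a move $(M,A,B)$ *matched* if $A$ is open and $B$ is obtained by deleting some pairs of opposite rays and joining the tori to which they were attached.

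Wang's gluings are matched moves. To see this, flatten the function $s$ in $\mu+d(s\lambda)$ near the relevant tori, which is a change allowed by (F1). His cobordism [W3, §3.6] then becomes the rewiring cobordism from $M_A$ to $M_B\sqcup\{\text{lines}\}$, with one octagon for each glued pair. His normalizing constant is the factor in Proposition 3.2. So $\alpha$ is $r$, followed by the identification (F3) on the lines.

**Theorem 4.2.** *There is a coherent system of isomorphisms*
$$\theta(M,A,B):H(M_A)\to H(M_B)$$
*defined on all moves. It equals $r$ on balanced moves. On matched moves it equals $r$ followed by (F3), so it extends Wang's $\alpha$. Each $\theta(\mathbf m)$ is canonical up to a nonzero scalar.*

*Proof.* On moves that are not nonzero there is nothing to define. The defects of nonzero moves form a subgroup $\Delta$ of the free abelian group $F$ on the set of types. Let $\Delta_0\subset\Delta$ be generated by the sums of two opposite types. These sums are the defects of the moves that create one line on the empty core. The quotient $F/\Delta_0$ is free, so its subgroup $\Delta/\Delta_0$ is free. Hence these sums extend to a basis $(\delta_i)$ of $\Delta$.

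Choose nonzero moves $\mathbf m_i$ with defects $\delta_i$, and elements $\theta_i\in\Theta(\mathbf m_i)$. For the generators of $\Delta_0$, choose the creation of a line and the isomorphism (F3).

Given a nonzero move $\mathbf m$, choose a disjoint union $\mathbf n$ of moves $\mathbf m_i^{\pm1}$ with defect $-\delta(\mathbf m)$. Let $\zeta_{\mathbf n}$ be the corresponding tensor product of the $\theta_i^{\pm1}$. By Lemma 4.1, $\zeta_{\mathbf n}\in\Theta(\mathbf n)$, and there is a unique $\theta(\mathbf m)\in\Theta(\mathbf m)$ with
$$r(\mathbf m\sqcup\mathbf n)=\theta(\mathbf m)\otimes\zeta_{\mathbf n}. \tag{4.2}$$
Two choices of $\mathbf n$ differ by pairs $\mathbf m_i\sqcup\mathbf m_i^{-1}$. By Lemma 4.1(2), they give the same $\theta(\mathbf m)$.

Suppose two moves have auxiliary moves $\mathbf n$ and $\mathbf n'$. Use $\mathbf n\sqcup\mathbf n'$ for their composite or their disjoint union. Then (C1) and (C2) follow from the same properties of $r$, after cancelling $\zeta_{\mathbf n}\otimes\zeta_{\mathbf n'}$.

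In (C3) and (C4), the two moves have the same defect. If both are nonzero, use the same $\mathbf n$ for both and cancel $\zeta_{\mathbf n}$. Otherwise the claim is trivial.

For a balanced move take $\mathbf n$ empty. For a matched move take $\mathbf n$ to be a creation of lines. ∎

## 5. Gradings

Say that $(M,A,B)$ is *graded* if $\theta(M,A,B)$ maps $HM(M_A,\mathfrak s_A)$ into $HM(M_B,\mathfrak s_B)$ for every $\mathfrak s\in\mathcal S(M)$.

**Theorem 5.1.** *If $A$ is open and $B$ has no lines, then $(M,A,B)$ is graded.*

This is not immediate from (4.2), because the two factors could shift gradings in opposite directions.

**Lemma 5.2.** *Let $X$ be a rewiring cobordism from $M_A$ to $M_B$. Let $\mathfrak s\in\mathcal S(M)$, $a\in H_1(M_A)$ and $b\in H_1(M_B)$. If $r$ has a nonzero component from $\mathfrak s_A+a$ to $\mathfrak s_B+b$, then $a$ and $b$ have the same image in $H_1(X)$. Consequently, matched moves are graded.*

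*Proof.* Truncate the rays, and let $\partial_vX$ be the side boundary of $X$. The standard structure near $\partial S_m\times\mathbb T$ extends over $S_m\times\mathbb T$ as a product, since $H^3(S_m,\partial S_m)=0$. So there is a spin<sup>c</sup> structure on $X$, relative to $\partial_vX$, that restricts to $\mathfrak s_A$ and $\mathfrak s_B$.

Any other relative structure differs from this one by an element of
$$H^2(X,\partial_vX)\cong H_2(X,M_A\sqcup M_B).$$
If it restricts to $\mathfrak s_A+a$ and $\mathfrak s_B+b$, then this element has boundary $\pm(b-a)$. This proves the first claim.

For a matched move, use the cobordism built from rectangles and octagons. The inclusion of $M_B$ into it is a homotopy equivalence, and the lines carry only their standard structures. So $a=0$ forces $b=0$. ∎

The last statement is also [W3, Theorem 3.7].

### The product of a pair of pants and a circle

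Let $P$ be a pair of pants, let $Q=P\times S^1$, and let $f\in H_1(Q)$ be the class of the fiber. The torsion of $Q$ is $1-f$ up to a unit. By (F6), the Euler characteristic of $HM$ is $\pm1$ in two conjugate structures $\mathfrak s_-$ and $\mathfrak s_+=\mathfrak s_-+f$, and is zero elsewhere. These structures satisfy $c_1(\mathfrak s_\pm)=\pm f$.

**Lemma 5.3.** *For every core structure and open wiring of $Q$, the Floer homology is $\Lambda$ in each of $\mathfrak s_\pm$ and is zero elsewhere. Every move between open wirings of $Q$ is graded.*

*Proof.* Give $-Q$ the same form and boundary coordinates, and attach the opposite rays. A matched move glues $Q\sqcup-Q$ into $Z=\Sigma_2\times S^1$. The group $H_1(Q)$ is torsion-free and injects into $H_1(Z)$.

Record the dimensions for $Q$, $-Q$ and $Z$ according to $c_1$. This gives elements $\mathcal P_1,\mathcal P_2,\mathcal P_Z$ of the group ring $\mathbb Z[H_1(Z)]$. By Lemma 5.2, $\mathcal P_1\mathcal P_2=\mathcal P_Z$. By (F5), $\mathcal P_Z=f^2+c+f^{-2}$ for some integer $c$. By the Euler characteristic, $\mathcal P_i=f+f^{-1}+e_i$, where $e_i$ has nonnegative coefficients. Therefore
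$$(f+f^{-1})(e_1+e_2)+e_1e_2=c-2 .$$
If $e_1+e_2\ne0$, the left side is supported on at least two group elements, which is impossible. So $e_1=e_2=0$.

Now let $\mathbf m=(Q,A,B)$ with $A$ and $B$ open. Realize $\mathbf m\sqcup\mathbf m^{-1}$ by octagons that exchange the rays at corresponding tori. This cobordism is homotopy equivalent to $Q\cup_{\partial Q}Q$, which folds onto $Q$. By Lemma 5.2, $\theta\otimes\theta^{-1}$ preserves the total $H_1(Q)$-degree.

It follows that every nonzero homogeneous component of $\theta$ has degree opposite to that of every nonzero homogeneous component of $\theta^{-1}$. Hence $\theta$ is homogeneous. Translation by its degree preserves $\{\mathfrak s_-,\mathfrak s_+\}$. Since $H_1(Q)$ is torsion-free, the degree is zero. ∎

### Graph manifolds with prescribed peripheral homology

**Lemma 5.4.** *Let $\Sigma=T_1\sqcup\dots\sqcup T_n$ be a union of oriented tori, let $L\subset H_1(\Sigma;\mathbb Q)$ be Lagrangian, and let $k\ge1$. Let $\psi,\psi'\in H^1(\Sigma;\mathbb R)$ vanish on $L$ and be nonzero on every $T_j$. Then there are a connected oriented manifold $N$ with $\partial N=\Sigma$, and a family $\mathcal T$ of tori cutting $N$ into copies of $Q$, such that:*

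1. *every torus of $\mathcal T$ is non-separating in $N$;*
2. *$\psi$ and $\psi'$ extend to classes on $N$ that are nonzero on the fiber of every piece, and hence on every torus of $\mathcal T$;*
3. *$\ker\big(H_1(\Sigma)\to H_1(N)\big)\subset L\cap kH_1(\Sigma)$.*

*Proof.* Choose primitive classes $f_j\in H_1(T_j)$ on which $\psi$ and $\psi'$ are nonzero, and whose span is transverse to $L$. A generic choice works: transversality is a Zariski-open condition, and every Lagrangian is transverse to some coordinate Lagrangian. Choose $l_j\in H_1(T_j)$ with $l_j\cdot f_j=1$. Then
$$L=\Big\{\sum_j (x_jl_j+y_jf_j):\ y=Gx\Big\}$$
for a symmetric rational matrix $G$.

We next build a graph with vertices $1,\dots,n$. Each edge $e$ has endpoints $i\le j$ and a nonzero integer label $a_e$. Put $u_e=\epsilon_i+\epsilon_j$, where the $\epsilon_i$ are the standard basis vectors of $\mathbb Z^n$. The matrices $(\epsilon_i+\epsilon_j)(\epsilon_i+\epsilon_j)^{\mathsf T}$ span the symmetric rational matrices. Every rational number is a sum of reciprocals of nonzero integers. So we can choose the edges with
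$$G=\sum_e a_e^{-1}u_eu_e^{\mathsf T}. \tag{5.1}$$
Let $b$ be a positive multiple of $k$ such that $bG/k$ is integral. For every $i\le j$, add two more edges from $i$ to $j$, labelled $2b$ and $-2b$. Equation (5.1) still holds.

For each vertex $j$, take a planar surface $F_j$ with one boundary circle $l_j$ and one further boundary circle for each incident half-edge. Take the block $F_j\times S^1$, with fiber $f_j$. For an edge $e$ from $i$ to $j$, with boundary circles $d\subset\partial F_i$ and $d'\subset\partial F_j$, glue the corresponding tori by
$$d'\mapsto d,\qquad f_j\mapsto a_ed-f_i .$$
This map has determinant $-1$. The result is a connected oriented manifold $N$ with boundary $\Sigma$.

Every edge is a loop or has a parallel edge, so the edge tori are non-separating. At each vertex fix one loop. Cut $F_j$ into pairs of pants along circles that each separate the two boundary circles of this loop. The resulting tori are also non-separating. This defines $\mathcal T$ and proves (1).

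By Mayer–Vietoris, $H_1(N)$ is the direct sum of a free abelian group coming from the graph and the group with generators $f_j,d_e$ and relations
$$a_ed_e=\sum_j(u_e)_jf_j .$$
In this group $l_j=-\sum_e(u_e)_jd_e$. Thus $\sum(x_jl_j+y_jf_j)$ vanishes in $H_1(N)$ exactly when there are integers $c_e$ with
$$u_e\cdot x=a_ec_e\ \text{ for all }e,\qquad y=\sum_ec_eu_e .$$
By (5.1), these equations imply $y=Gx$. The loops labelled $2b$ force $x\in b\mathbb Z^n$, and then $y\in k\mathbb Z^n$. This proves (3).

The same computation over $\mathbb Q$ shows that the rational kernel is exactly $L$. So $\psi$ and $\psi'$ extend over $N$. The fiber of each piece is some $f_j$, which gives (2). ∎

Suppose nonzero real numbers with sum zero are assigned to the $T_j$. Since $N$ is connected, they are the periods of a class in $H^2(N;\mathbb R)$. By (1), we can add Poincaré duals of real 1-cycles to make this class nonzero on every torus of $\mathcal T$ as well.

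### Proof of Theorem 5.1

**Step 1: a criterion.** We show that $(M,A,B)$ is graded if there are a class $\psi'\in H^1(\partial M;\mathbb R)$ and a rational Lagrangian $L\subset H_1(\partial M;\mathbb Q)$ such that:

* $\psi'$ is nonzero on every torus;
* $\psi'$ equals the class of the ray on each torus that $B$ joins to a ray;
* $\psi'$ takes equal values on each pair of tori that $B$ joins to each other;
* $\phi_A$ and $\psi'$ vanish on $L$.

Fix $k$, and apply Lemma 5.4 to $(\partial M,L,\phi_A,\psi',k)$. By the remark after that lemma, we can make $N$ a core with the same parametrized, weighted boundary as $M$, and with a wire around each torus of $\mathcal T$. Removing these wires leaves a core $N_0$ that is a union of copies of $Q$. By Lemma 5.4(2), both $A$ and $B$ are wirings of $N$. Let $A^+$ and $B^+$ be the corresponding wirings of $N_0$.

The extension of $\phi_A$ gives an open wiring $A_0$ of $N_0$ such that $(N_0,A_0,A^+)$ is matched. Likewise, the extension of $\psi'$ gives an open wiring $B_0$ such that $(N_0,B_0,B^+)$ is matched. These two moves are graded by Lemma 5.2, and $(N_0,A_0,B_0)$ is graded by Lemma 5.3.

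Transport a nonzero homogeneous element of $H((N_0)_{A_0})$ along these moves. We obtain $\mathfrak t\in\mathcal S(N)$ and nonzero elements
$$y\in HM(N_A,\mathfrak t_A),\qquad y'\in HM(N_B,\mathfrak t_B),\qquad \theta(N_0,B^+,A^+)\,y'=y .$$
The move $(M,A,B)\sqcup(N_0,B^+,A^+)$ is balanced. So for $\xi\in HM(M_A,\mathfrak s_A)$,
$$r(\xi\otimes y')=\theta(M,A,B)\,\xi\otimes y. \tag{5.2}$$

Realize $r$ by the rewiring cobordism $X$ built from disks, in which the rays of $A$ pass from $M$ to $N$ and the rays of $B$ pass from $N$ to $M$. It is a product over the wires inside $N$. There is one further disk for each wire of $B$: an octagon if the wire ends on a ray, and a 12-gon otherwise. Hence
$$X\simeq M_B\cup_{\Sigma'}N_B,$$
where $\Sigma'$ consists of one torus for each wire of $B$.

A class in $H_1(\Sigma')$ that vanishes in $H_1(N_B)$ lifts to a class in $H_1(\partial N)$ that vanishes in $H_1(N)$. This is because the kernel of $H_1(N)\to H_1(N_B)$ is generated by differences of identified boundary classes. By Lemma 5.4(3), such a class is divisible by $k$. Mayer–Vietoris now gives
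$$\ker\big(H_1(M_B)\to H_1(X)\big)\subset kH_1(M_B).$$

Suppose $\theta(M,A,B)\xi$ has a nonzero component in $\mathfrak s_B+b$. By (5.2) and Lemma 5.2, $b\in kH_1(M_B)$. The map $\theta(M,A,B)$ does not depend on $N$, so this holds for every $k$. Since $H_1(M_B)$ is finitely generated, $b=0$.

**Step 2: open $B$.** Apply Step 1 with $\psi'=\phi_B$ and $L=\ker(H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q))$.

**Step 3: general $B$.** By (C2), we may assume that $M_B$ is connected. By Step 2 and (C1), we may replace $A$ by any open wiring, so we take $\phi_A$ rational. If $B$ has rays, absorb all its other wires into the core. By (C4) and Step 2 for this larger core, changing the rays of $B$ preserves gradings. So we may take their classes to be rational too.

Choose a rational class on $M_B$ that extends the classes of the rays, taking zero if there are none. Let $\psi_0$ be its restriction to $\partial M$. Both $\psi_0$ and $\phi_A$ extend over $M$, so
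$$\int_{\partial M}\psi_0\cup\phi_A=0 .$$

The class $\psi_0$ may vanish on a pair of tori $T_+,T_-$ joined by $B$. For each such pair, choose a nonzero $\nu\in H^1(\mathbb T;\mathbb Q)$ with
$$\nu\cup\big(\phi_A|_{T_+}-\phi_A|_{T_-}\big)=0,$$
and replace $\psi_0$ by $\nu$ on both tori. The two tori have opposite signs, so the resulting class $\psi'$ is still orthogonal to $\phi_A$.

Thus $\phi_A$ and $\psi'$ lie in a common Lagrangian subspace of $H^1(\partial M;\mathbb Q)$. Let $L$ be its annihilator and apply Step 1. ∎

## 6. Proofs of the main results

### Theorem A, when $c_1(\mathfrak s')$ vanishes on all gluing tori

Use the normal form of Lemma 3.1. Theorem 4.2 gives a coherent isomorphism $HM(M_A)\to H(M_B)$ that extends $\alpha$. By Theorem 5.1, it carries the summand of $\mathfrak s$ into the summand of $p_*\mathfrak s$. This is the required formula.

The remaining case of Theorem A is proved after Corollary C, and is not used before then.

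### Theorem B

Choose $\phi\in H^1(Y;\mathbb R)$ that is nonzero on every boundary torus. Put
$$L=\ker\big(H_1(\partial Y;\mathbb Q)\to H_1(Y;\mathbb Q)\big),\qquad k=|\operatorname{Tors}H_1(Y)|.$$
Apply Lemma 5.4 to $-\partial Y$, with $\psi=\psi'=\phi|_{\partial Y}$, and let $Z=Y\cup N$. Let $f_1,\dots,f_\ell$ be the fibers of the copies of $Q$ in $N$, listed with repetition. The closed manifold $Z$ has the following properties.

* The map $H_1(Y)\to H_1(Z)$ is injective. Indeed, $L\cap kH_1(\partial Y)$ maps to zero in $H_1(Y)$, so this follows from Lemma 5.4(3) and Mayer–Vietoris.
* Each $f_v$ has infinite order in $H_1(Z)$, because $\phi$ extends over $Z$ with $\phi(f_v)\neq0$.
* The map $H_2(Y)\to H_2(Z)$ is injective, because its kernel is generated by $[\partial Y]=0$.
* We have $b_1(Z)\ge2$, because the graph used to build $N$ has at least two loops.

Extend $w$ to a class $w_Z$ with the same rational kernel. To do this, choose its values on a complement of $H_2(Y;\mathbb Q)$ to be rationally independent of each other and of the periods of $w$. Each torus of $\mathcal T$ meets some loop in $N$ exactly once, so its class is not in $H_2(Y;\mathbb Q)$. Hence $w_Z$ is nonzero on it.

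Write
$$\mathcal P(Y,w)=\sum_{\mathfrak s}\dim HM(Y,w,\mathfrak s)\,[\mathfrak s]\in\mathbb Z[\mathcal S(Y)].$$
Define $\mathcal P(Z,w_Z)$ in the same way, summing over the structures whose $c_1$ vanishes on $\partial Y$ and on every torus of $\mathcal T$, componentwise. Apply the case of Theorem A already proved to the gluing $p:Y\sqcup Q\sqcup\dots\sqcup Q\to Z$. With Lemma 5.3, it gives
$$\mathcal P(Z,w_Z)=\Phi\big(\mathcal P(Y,w)\big), \tag{6.1}$$
where
$$\Phi[\mathfrak s]=\sum_{\varepsilon\in\{\pm\}^\ell}\big[p_*(\mathfrak s,\mathfrak s_{\varepsilon_1},\dots,\mathfrak s_{\varepsilon_\ell})\big]=\prod_{v=1}^{\ell}(1+f_v)\cdot\big[p_*(\mathfrak s,\mathfrak s_-,\dots,\mathfrak s_-)\big].$$

The linear map $\Phi$ does not depend on $w$. The first expression shows that it commutes with conjugation and multiplies the sum of coefficients by $2^\ell$. The second shows that it is injective: $H_1(Y)$ injects into $H_1(Z)$, and $1+f_v$ is not a zero divisor because $f_v$ has infinite order.

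Extend $w'$ to $w'_Z$ in the same way. An inclusion $\ker w\subset\ker w'$ gives $\ker w_Z\subset\ker w'_Z$. By Lemma 2.2,
$$\mathcal P(Z,w_Z)\le\mathcal P(Z,w'_Z)$$
coefficientwise, with equality if the kernels are equal. Summing coefficients in (6.1) proves (2), and the injectivity of $\Phi$ proves (1). By Lemma 2.2 again, $\mathcal P(Z,w_Z)$ is invariant under conjugation. The injectivity of $\Phi$ then proves (3). ∎

### Corollary C

By Theorem B(1), we may rescale $w$ so that Wang's smallness hypothesis holds. Let $\varphi(\kappa)$ be the maximum of $\langle c_1(\mathfrak s),\kappa\rangle$ over the support of $HM(Y,w)$. Let $HM(Y|\kappa)$ be the sum of the summands attaining it. Wang proves the following [W3, Theorems 7.2 and 7.3, Lemma 8.2].

* One has $\varphi(\kappa)+\varphi(-\kappa)\le2x(\kappa)$. If $Y$ is irreducible, the support is nonempty and equality holds.
* For irreducible $Y$ and $\kappa\neq 0$, the class $\kappa$ is fibered if and only if both $HM(Y|\kappa)$ and $HM(Y|-\kappa)$ have dimension one.

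Theorem B(3) gives $\varphi(\kappa)=\varphi(-\kappa)$ and $HM(Y|\kappa)\cong HM(Y|-\kappa)$. Both parts of the corollary follow. ∎

### The remaining case of Theorem A

Suppose $c_1(\mathfrak s')[T]\ne0$ for a gluing torus $T$ in a component of $Y'$ that has boundary. Then $HM(\mathbb Y',\mathfrak s')=0$ by Corollary C(1). Also, $\mathfrak s'$ is not of the form $p_*\mathfrak s$. So both sides of the formula vanish. ∎

### Corollary D

(1) Put $Y'=Y_1\cup Y_2$. Each piece has an unglued boundary component, so $H_3(Y',Y_i)=0$. Hence $H_2(Y_i)\to H_2(Y')$ is injective. A class on $Y'$ with trivial kernel therefore restricts to a class with trivial kernel on each $Y_i$. It is nonzero on every boundary torus of $Y_i$, because $\partial Y_i$ is disconnected. Apply Theorem A.

(2) Let $Y^+$ be the exterior of the link together with one meridian of each component. It is obtained by attaching a copy of $Q$ to each boundary torus of $Y$. By part (1) and Lemma 5.3, $\dim\mathcal H(Y^+)=2^n\dim\mathcal H(Y)$. By [W3, Theorem 1.10], the monopole link Floer homology is isomorphic to $HM(Y^+,w_0)$ for some class $w_0$. Apply Theorem B(2). ∎

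## 7. The remaining hypotheses are needed

**The class must be nonzero on the gluing tori.** Give $Q$ the class with boundary periods $(1,-1,0)$. Fill the third torus so that the fiber is $j$ times the core $c$ of the solid torus. The two pieces and their classes do not depend on $j$. The result has torsion $1+c+\dots+c^{j-1}$, so by (F6) its Floer homology has dimension at least $j$. Thus, for a torus of period zero, the Floer homology is not determined by the pieces alone.

**The condition on closed components cannot be dropped.** For large $\mu$, the 3-torus has nonzero Floer homology in a structure with $c_1[T]\neq0$ [W3, §6.1]. This structure is not obtained by gluing relative structures. Under Wang's hypotheses such groups vanish, by [W3, Proposition 6.2], so Theorem A contains his statement.

**The dependence on $\ker w$ is real.** Let $Y$ be the connected sum of two copies of $[0,1]\times\mathbb T$. If $w$ vanishes on the separating sphere, then $\dim HM(Y,w)=2$, by [W3, Proposition 1.6] and Theorem B(1). Otherwise $HM(Y,w)=0$, by [W3, Proposition 1.8] and Corollary C(1).
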